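\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scL}{\mathscr{L}}
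\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scR}{\mathscr{R}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\numberwithin{equation}{section}

\begin{document}

\title{The Hodge filtration beyond parametrically prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath and Dakin computed the Hodge filtration on $\scO_X(*f)$ from a functional equation, and showed that it lies in the order filtration generated by $f^{-1}$. They assumed that $f$ is Euler homogeneous, is parametrically prime, and has Bernstein-Sato roots in $(-2,0)$. We show that for every reduced germ the corresponding formula with generator $f^{-\alpha}$ holds exactly when $\alpha$ exceeds a threshold. We bound this threshold sharply, from below by the Bernstein-Sato polynomial and from above by logarithmic forms. As a result, Euler homogeneity is never needed, and for free divisors none of the three assumptions is needed. On the other hand, primality cannot be dropped in general, even for locally quasi-homogeneous divisors, and the roots alone give no upper bound for the threshold.
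\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a point $\fx$ of a reduced divisor $D$ in an $n$-dimensional complex manifold $X$, and a local equation $f$ of $D$ at $\fx$. We write $\scO$ and $\scD$ for the stalks of $\scO_X$ and $\scD_X$ at $\fx$. Saito's theory \cite{MSai90} puts a Hodge filtration $F^H_\bullet$ on $\scO(*f)$. It does the same for the twisted localizations $\scM_\alpha=\scO(*f)f^{-\alpha}$, $\alpha\in\bQ_{>0}$, and for integral $\alpha$ we have $\scM_\alpha=\scO(*f)$ as filtered modules. This paper compares $F^H_\bullet$ with filtrations by the order of differential operators, such as $F_k^{\ord}\scO(*f)=F_k\scD\cdot f^{-1}$.

Musta\c{t}\u{a} and Popa \cite{MP20} expressed $F^H_\bullet$ through the Kashiwara-Malgrange $V$-filtration. Their result is the basis of algorithms that compute any given step $F^H_k$ \cite{Blanco,LP}. A comparison with $F^{\ord}_\bullet$ is finer information. Casta\~no Dom\'inguez, Narv\'aez Macarro and Sevenheck \cite{CNS} proved $F^H_\bullet\subseteq F^{\ord}_\bullet$ for strongly Koszul free divisors. Bath and Dakin (Theorems 1.5 and 1.6 of \cite{BD}) proved this containment, together with a closed formula for all steps of $F_\bullet^H$, under the following weaker assumptions.

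\begin{hyp}[\cite{BD}]\label{hyp}\hfill
\begin{enumerate}[label=\alph*)]
\item $f$ is Euler homogeneous.
\item $f$ is \emph{parametrically prime}: the symbol ideal $\gr^\sharp(\ann_{\scD[s]}f^s)$ is prime.
\item The set $Z(b_f)$ of roots of the Bernstein-Sato polynomial lies in $(-2,0)$.
\end{enumerate}
\end{hyp}

\noindent Here $F^\sharp_\bullet\scD[s]$ is the total order filtration, in which $s$ and the derivations have order one. Dakin (Theorem 1.16 of \cite{Dakin}) extended the formula to twisted localizations and to the weight filtration, keeping a), b) and a shifted form of c).

\vspace{3mm}

We begin by writing the formula in a way that makes sense for every germ.

\begin{defn}\label{def-Gamma}
For $j\geq1$ put $b^{(j)}(s)=b_f(s)b_f(s+1)\cdots b_f(s+j-1)$. Given $\alpha\in\bQ_{>0}$, let $j=\lceil\alpha\rceil$. Factor $b^{(j)}=\beta_\alpha\beta'_\alpha$ into monic polynomials, where the roots of $\beta_\alpha$ are $>-\alpha$ and those of $\beta_\alpha'$ are $\leq-\alpha$. Set
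\[
\Gamma_\alpha=\scD[s]f^j+\scD[s]\beta_\alpha(s)+\ann_{\scD[s]}f^s ,
\]
and let $\phi_{-\alpha}:\scD[s]\to\scD$ be the substitution $s\mapsto-\alpha$.
\end{defn}

By Proposition \ref{prop-Gamma}, $\Gamma_\alpha$ consists of the solutions $P$ of the functional equation $\beta'_\alpha(s)P\cdot f^s\in\scD[s]f^{s+j}$. The formula in question is
\begin{equation}\label{eqn-formula}
F_k^H\scM_\alpha=\phi_{-\alpha}\big(\Gamma_\alpha\cap F_k^\sharp\scD[s]\big)\cdot f^{-\alpha}\qquad\text{for all }k\geq0 .
\end{equation}
It implies $F_k^H\scM_\alpha\subseteq F_k\scD\cdot f^{-\alpha}$. For $\alpha=1$ it is the formula of \cite{BD}, after the substitution $s\mapsto s-1$.

Let $-\gamma_f$ and $-c_f$ be the smallest and the largest root of $b_f(s)$. Thus $0<c_f\leq1\leq\gamma_f$, and $c_f$ is the log canonical threshold \cite{Kas,Kol}. We also need the integer
\[
\nu_f=\#\big\{p\geq1\ \big|\ \Ext^p_{\scO}(\Omega^p(\log D),\scO)\neq0\big\},
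\]
which is at most $\max(n-2,0)$. Our main result describes the range of validity of \eqref{eqn-formula}.

\begin{thm}\label{thm-main}
For every reduced germ $f$ there is a rational number $\vartheta_f\geq0$ such that \eqref{eqn-formula} holds if and only if $\alpha>\vartheta_f$. It satisfies
\[
\gamma_f-1\ \leq\ \vartheta_f\ \leq\ \nu_f+1-c_f .
\]
If $f$ is parametrically prime, then $\vartheta_f=\gamma_f-1$.
\end{thm}

Taking $\alpha=1$, we recover both main theorems of \cite{BD} without hypothesis a), and we see that c) is necessary for the formula. Taking $\alpha=\nu_f+1$, we get a formula for the whole Hodge filtration of $\scO(*f)$ with no hypothesis. Both bounds are attained for every value of $\nu_f$ (Example \ref{eg-sharp}). Theorem \ref{thm-criterion} identifies the exact weakening of b) that the formula requires, and Corollary \ref{cor-weight} adds the weight filtration.

The upper bound is the substantial part of Theorem \ref{thm-main}. For free divisors it removes all of Hypotheses \ref{hyp}.

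\begin{thm}\label{thm-free}
Let $D\subseteq X$ be any free divisor. At each point of $D$, formula \eqref{eqn-formula} holds for all $\alpha>1-c_f$, and in particular for $\alpha=1$. Consequently
\[
F_k^H\scO_X(*D)\subseteq F_k\scD_X\cdot\scO_X(D)\qquad\text{for all }k\geq 0.
\]
\end{thm}

So the strong Koszul assumption in the containment of \cite{CNS} is superfluous. The theorem applies, for instance, to the free divisor $(x_1x_3+x_2)(x_1^4-x_2^4)$, which a computation in \cite{BD} shows is not parametrically prime.

\vspace{3mm}

Bath and Dakin obtain the case $k=0$ of their formula from hypothesis c) alone. The best statement one could hope for is therefore that c) suffices for all $k$, or more generally that $\vartheta_f=\gamma_f-1$ always. This is false, even under strong homogeneity assumptions.

\begin{thm}\label{thm-counter}\hfill
\begin{enumerate}[label=\roman*)]
\item The quintic
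\[
f=u_1v_2\big(y_1u_1v_1+y_2(u_1v_2+u_2v_1)+y_3u_2v_2\big)
\]
on $\bC^7$ is positively weighted homogeneous locally everywhere, and $Z(b_f)\subseteq\{-1,-\frac32\}$ at every point. Nevertheless $F_1^H\scO(*f)\not\subseteq F_1^{\ord}\scO(*f)$ at the origin.
\item Let $m,\ell\geq1$ be integers. There is a homogeneous, strongly Euler homogeneous, reduced polynomial $f$ in $3m+5$ variables, with $Z(b_f)\subseteq(-2,0)$ at every point, such that $F_m^H\scO(*f)\not\subseteq F_\ell\scD\cdot f^{-m}$ at the origin.
\end{enumerate}
\end{thm}

Part ii) with $m=1$ shows that in dimension $8$ no fixed shift of the index repairs the containment. With $\ell=m$ it gives $\vartheta_f\geq m$ although $\gamma_f<2$.

\vspace{3mm}

We prove the upper bound by duality over the Rees ring of $(\scD[s],F^\sharp)$. The dual of $\scD[s]f^s$ contains a known step of the $V$-filtration, and its natural filtration is the degree in $s$. A complex built from logarithmic forms maps to $\scD[s]f^s$. Dualizing this map writes each element of degree $k$ in $s$ as an operator of total order at most $k$ applied to $f^{s-\nu_f-1}$. The complex need not be a resolution, which is why no Koszul or primality condition appears.

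Duality for logarithmic complexes of free divisors is due to Calder\'on Moreno and Narv\'aez Macarro \cite{CN}. Narv\'aez Macarro \cite{Nar} used it over $\scD[s]$, when the complex is a resolution, to prove the symmetry of $b_f(s)$, and Bath \cite{Bath} adapted that method to locally quasi-homogeneous divisors in $\bC^3$. Our argument starts from their idea. The unfiltered step, Proposition \ref{prop-dualV}, is a weak form of the self-duality of the $V$-filtration, for which see Davis and Yang \cite{DY26}.

Section 2 collects what we need about the $V$-filtration. Section 3 contains the duality argument. Theorems \ref{thm-main} and \ref{thm-free} are proved in Section 4, and Theorem \ref{thm-counter} in Section 5.

\section{The $V$-filtration and the Bernstein-Sato polynomial}

The material of this section is standard, and we include short proofs to fix conventions.

\subsection{Lattices}
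Put
\[
\scA=\scD[s],\qquad \scB=\scO(*f)[s]f^s,\qquad \scN=\scA\cdot f^s\subseteq\scB .
\]
Let $t$ be the bijection $g(s)f^s\mapsto g(s+1)f^{s+1}$ of $\scB$, so that $tP(s)=P(s+1)t$. For a submodule $\scL\subseteq\scB$, let $T_k\scL$ be the set of $g(s)f^s\in\scL$ with $\deg_sg\leq k$. Then $t(T_k\scB)=T_k\scB$ and $F_l^\sharp\scA\cdot T_k\scB\subseteq T_{k+l}\scB$.

The module $\scB$ is the stalk of the direct image of $\scO_X(*f)$ under the graph embedding, with $s=-\partial_tt$ (Proposition 2.5 of \cite{MP20}). The element $\partial_t^k\delta$ corresponds to $(-1)^ke_k$, where
\[
e_k=s(s-1)\cdots(s-k+1)f^{s-k}.
\]
Thus $T_\bullet$ is the $t$-order filtration of \cite{BD}.

The Kashiwara-Malgrange filtration $(V^\alpha)_{\alpha\in\bQ}$ of $\scB$ is decreasing, exhaustive, discrete and left continuous. We have $tV^\alpha=V^{\alpha+1}$ for all $\alpha$, and $s+\alpha$ is nilpotent on $V^\alpha/V^{>\alpha}$. Each $V^\alpha$ is finitely generated over $V^0\scD_{X\times\bC}$. See Section 2 of \cite{MP20} or of \cite{BD}.

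Call an $\scA$-submodule $\scL\subseteq\scB$ a \emph{lattice} if $t^j\scN\subseteq\scL\subseteq t^{-j}\scN$ for some $j$. Lattices are finitely generated over $\scA$. The modules $t^{-j}\scN$ exhaust $\scB$ and are stable under $V^0\scD_{X\times\bC}$. Hence every $V^\alpha$ is a lattice, and every lattice lies between two steps of $V^\bullet$.

\begin{conv}
Polynomials in $\bC[s]$ whose roots we constrain are nonzero and have rational roots. We write $\bN=\bZ_{\geq0}$.
\end{conv}

\begin{lem}\label{lem-roots}
Let $u\in\scB$ and $\alpha\in\bQ$.
\begin{enumerate}[label=\roman*)]
\item We have $p(s)u\in V^\alpha$ for some $p$ with all roots $>-\alpha$.
\item If $u\in V^\alpha$ and $\scL$ is a lattice, then $q(s)u\in\scL$ for some $q$ with all roots $\leq-\alpha$.
\item If $q(s)u\in V^\alpha$ for some $q$ with all roots $\leq-\alpha$, then $u\in V^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
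For $\alpha'<\alpha''$, the quotient $V^{\alpha'}/V^{\alpha''}$ is killed by a polynomial with roots in $(-\alpha'',-\alpha']$. This gives i) and ii). Part iii) follows from i), as $p$ and $q$ are coprime.
\end{proof}

The polynomial $b^{(j)}(s)$ kills $\scN/t^j\scN$, and its roots are $\leq-c_f$. Since $t^j\scN\subseteq V^{c_f}$ for $j\gg0$, part iii) gives
\begin{equation}\label{eqn-NinV}
\scN\subseteq V^{c_f}.
\end{equation}

\begin{lem}\label{lem-VinN}
For $\alpha\in\bQ_{>0}$ we have $V^\alpha\subseteq\scN$ if and only if $\alpha>\gamma_f-1$.
\end{lem}

\begin{proof}
If $V^\alpha\subseteq\scN$, then $V^{\alpha+1}\subseteq t\scN$. By Lemma \ref{lem-roots}.i), $p(s)f^s\in t\scN$ for some $p$ with roots $>-\alpha-1$, and $b_f$ divides $p$.

Conversely, assume $\alpha>\gamma_f-1$ and let $u\in V^\alpha$. Choose $j\geq 1$ with $u\in t^{-j}\scN$. Then $b_f(s-1)\cdots b_f(s-j)u\in\scN$, and the roots of this product are $\geq1-\gamma_f>-\alpha$. The product is coprime to the polynomial of Lemma \ref{lem-roots}.ii), so $u\in\scN$.
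\end{proof}

The next statement extends the description of $\Gamma_f$ in Section 3 of \cite{BD}.

\begin{prop}\label{prop-Gamma}
Let $\alpha\in\bQ_{>0}$, $j=\lceil\alpha\rceil$ and $P\in\scA$. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $P\in\Gamma_\alpha$;
\item $\beta'_\alpha(s)P\cdot f^s\in\scA\cdot f^{s+j}$;
\item $P\cdot f^s\in V^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\beta_\alpha\beta_\alpha'$ kills $\scN/t^j\scN$, i) implies ii). By \eqref{eqn-NinV} we have $t^j\scN\subseteq V^\alpha$, so ii) implies iii) by Lemma \ref{lem-roots}.iii). Assume iii). Lemma \ref{lem-roots}.ii) gives $q$ with roots $\leq-\alpha$ and $qP\in\scA f^j+\ann_{\scA}f^s\subseteq\Gamma_\alpha$. Also $\beta_\alpha P\in\Gamma_\alpha$. As $q$ and $\beta_\alpha$ are coprime, $P\in\Gamma_\alpha$.
\end{proof}

\subsection{Input from Hodge theory}
Let $\spe_\alpha:\scB\to\scM_\alpha$ be the specialization $s\mapsto-\alpha$. We use that $F^H_\bullet$ is a good filtration, and the following theorem.

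\begin{thm}[Theorem A$'$ of \cite{MP20}; on complex manifolds, Theorem 1.6 of \cite{Dakin}]\label{thm-MP}
For $\alpha\in\bQ_{>0}$ and $k\geq0$ we have $F_k^H\scM_\alpha=\spe_\alpha(T_kV^\alpha)$.
\end{thm}

An element of $T_kV^\alpha$ killed by $\spe_\alpha$ has the form $(s+\alpha)u$ with $u\in T_{k-1}\scB$, and $u\in V^\alpha$ by Lemma \ref{lem-roots}.iii). We get the exact sequence of Corollary 1.2 of \cite{DY25}:
\begin{equation}\label{eqn-ses}
0\longrightarrow T_{k-1}V^\alpha\xrightarrow{\ s+\alpha\ }T_kV^\alpha\xrightarrow{\ \spe_\alpha\ }F_k^H\scM_\alpha\longrightarrow0 .
\end{equation}

\subsection{Symbols}
Fix coordinates $x_1,\dots,x_n$ and write $f_i=\partial_if$. Let $S=\gr^\sharp\scA=\scO[\xi_1,\dots,\xi_n,s]$, and define
\[
\fp=\ker\big(S\to\scO(*f)[s],\quad \xi_i\mapsto sf_i/f\big).
\]
This is the homogeneous prime ideal defining the Rees algebra of $(f,f_1,\dots,f_n)$. It does not contain $f$. After inverting $f$ it is generated by the $f\xi_i-sf_i$, so it has height $n$. By the chain rule, if $P\in\scA$ has total order $k$, then
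\begin{equation}\label{eqn-symbol}
P\cdot f^s\in T_{k-1}\scB\iff\gr^\sharp(P)\in\fp .
\end{equation}
For the same reason $\fp$ annihilates $\gr^T\scB$.

\section{Duality and logarithmic forms}

The goal of this section is the following bound on the order of operators.

\begin{thm}\label{thm-key}
For every rational $\alpha>-c_f$ and every $k\geq0$,
\[
T_kV^\alpha\subseteq F_k^\sharp\scA\cdot f^{s-\nu_f-1}.
\]
\end{thm}

\subsection{Rees modules}
Let $\scR=\bigoplus_k(F_k^\sharp\scA)z^k$. This graded ring is generated by $\scO$, $z$, $zs$ and the $z\partial_i$. It is left and right Noetherian, it is free as a left and as a right $\scO$-module, and $\scR/z\scR=S$. For a submodule $\scL\subseteq\scB$ put $\widetilde\scL=\bigoplus_k(T_k\scL)z^k$.

The powers of $f$ form an Ore set in $\scA$ and in $\scR$, and a subscript $f$ denotes localization. For finitely generated modules, $\Ext^i(-,\scA)$ and $\Ext^i(-,\scR)$ commute with this localization. If $\scL$ is a lattice, then $\scL_f=\scB$ and $\widetilde\scL_f=\widetilde\scB$.

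\begin{lem}\label{lem-fg}
If $\scL$ is a lattice, then $\widetilde\scL$ is finitely generated over $\scR$.
\end{lem}

\begin{proof}
By \eqref{eqn-ses}, the quotient of $\widetilde{V^1}$ by the central element $z(s+1)$ is the Rees module of the good filtration $F_\bullet^H\scO(*f)$. This element has degree one, so $\widetilde{V^1}$ is finitely generated by the graded Nakayama lemma. Applying powers of $t$, the same holds for $\widetilde{V^j}$, $j\in\bZ$. Every lattice lies in some $V^j$.
\end{proof}

The operators $\nabla_i=\partial_i-sf_i/f\in\scA_f$ commute and kill $f^s$. The monomials in the $z\nabla_i$ form a basis of $\scR_f$ over $\scO(*f)[z,zs]$. Hence the Koszul complex $K^\bullet$ of right multiplication by $z\nabla_1,\dots,z\nabla_n$ on $\scR_f$ is a graded free resolution of $\widetilde\scB$.

Write $K^p=\scR_f\otimes_\scO\Omega^p$ for $0\leq p\leq n$, with $1\otimes\Omega^p$ in internal degree $n-p$. For any meromorphic form $\omega\in\Omega^p(*f)$, the differential is
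\begin{equation}\label{eqn-diff}
P\otimes\omega\ \longmapsto\ \sum_iPz\partial_i\otimes dx_i\wedge\omega-Pzs\otimes\frac{df}{f}\wedge\omega-Pz\otimes d\omega .
\end{equation}
Indeed, this expression is compatible with the tensor product over $\scO$, and it is the Koszul differential when $\omega$ has constant coefficients. The augmentation $K^n\to\widetilde\scB$ sends $P\otimes dx_1\wedge\dots\wedge dx_n$ to $P\cdot f^s$.

\subsection{The dual lattice}
Let $\tau$ be the anti-automorphism that fixes $\scO(*f)$ and $z$ and sends $\partial_i\mapsto-\partial_i$ and $s\mapsto-s$. We use it to regard right modules as left modules. Since $\tau(\nabla_i)=-\nabla_i$, the resolution $K^\bullet$ gives an isomorphism
\begin{equation}\label{eqn-selfdual}
\Ext^n_{\scR_f}(\widetilde\scB,\scR_f)\xrightarrow{\ \sim\ }\widetilde\scB,\qquad [\varphi:K^0\to\scR_f]\longmapsto\tau\big(\varphi(1\otimes1)\big)\cdot f^s .
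\end{equation}
We shift the grading of $\Ext^n$ by $n$ throughout, so that this map has degree zero. Setting $z=1$ in $K^\bullet$ gives in the same way $\Ext^n_{\scA_f}(\scB,\scA_f)\simeq\scB$.

\begin{defn}
For a lattice $\scL$, let $\scL^\perp\subseteq\scB$ be the image of the localization map
\[
\Ext^n_\scA(\scL,\scA)\longrightarrow\Ext^n_{\scA_f}(\scB,\scA_f)\simeq\scB .
\]
It is finitely generated and localizes to $\scB$, so it is again a lattice.
\end{defn}

\begin{prop}\label{prop-dualV}
If $\alpha>-c_f$, then $V^\alpha\subseteq\scN^\perp$.
\end{prop}

\begin{proof}
We first check that $(t\scL)^\perp=t^{-1}\scL^\perp$ for every lattice $\scL$. Let $\iota$ be the automorphism $s\mapsto s+1$ of $\scA$. The bijection $t:\scL\to t\scL$ is $\iota$-semilinear. By transport of structure it induces a bijection $\Ext^n_\scA(\scL,\scA)\to\Ext^n_\scA(t\scL,\scA)$ that is $\iota$-semilinear for the right module structures. As $\iota\tau=\tau\iota^{-1}$, it is $\iota^{-1}$-semilinear for the left ones.

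Localizing gives an $\iota^{-1}$-semilinear bijection $t'$ of $\scB$ with $t'\scL^\perp=(t\scL)^\perp$. Then $tt'$ is an $\scA_f$-linear automorphism of $\scB$. It sends $f^s$ to an element killed by all $\nabla_i$, that is, to $g(s)f^s$ with $g\in\bC[s]$. Surjectivity forces $g\in\bC^*$. So $t'$ is a scalar multiple of $t^{-1}$, as required.

Now consider the exact sequence
\[
\Ext^n_\scA(\scN,\scA)\to\Ext^n_\scA(t^j\scN,\scA)\to\Ext^{n+1}_\scA(\scN/t^j\scN,\scA).
\]
The last term is killed by $b^{(j)}(s)$ as a right module, hence by $b^{(j)}(-s)$ as a left module. Therefore $b^{(j)}(-s)\,t^{-j}\scN^\perp\subseteq\scN^\perp$.

Let $u\in V^\alpha$. For $j\gg0$ we have $u\in t^{-j}\scN^\perp$, so $b^{(j)}(-s)u\in\scN^\perp$. The roots of $b^{(j)}(-s)$ are $\geq c_f>-\alpha$. By Lemma \ref{lem-roots}.ii), some polynomial with roots $\leq-\alpha$ also sends $u$ into $\scN^\perp$. The two polynomials are coprime, so $u\in\scN^\perp$.
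\end{proof}

The next proposition says that duality respects the degree in $s$. In our argument it takes the place of parametric primality.

\begin{prop}\label{prop-dualT}
Let $\scL$ be a lattice, $E=\Ext^n_\scR(\widetilde\scL,\scR)$, and let $\lambda_\scL:E\to E_f\simeq\widetilde\scB$ be the localization map. Then the image of $\lambda_\scL$ contains $(T_k\scL^\perp)z^k$ for every $k$.
\end{prop}

\begin{proof}
Let $G=\widetilde\scL/z\widetilde\scL\subseteq\gr^T\scB$. By Lemma \ref{lem-fg} it is a finitely generated $S$-module, and it is killed by $\fp$. The central element $z$ is a non-zero divisor on $\scR$ and on $\widetilde\scL$, so $\Ext^n_\scR(\widetilde\scL,S)=\Ext^n_S(G,S)$. The sequence $0\to\scR\xrightarrow{z}\scR\to S\to0$ then gives an injection
\[
E/zE\hookrightarrow\Ext^n_S(G,S).
\]
As $S$ is Cohen--Macaulay, $\fp$ contains a regular sequence $a_1,\dots,a_n$, and
\[
\Ext^n_S(G,S)\simeq\Hom_S\big(G,S/(a_1,\dots,a_n)\big).
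\]
An associated prime of this module contains $\fp$. It is also associated to $S/(a_1,\dots,a_n)$, so it has height $n$ and equals $\fp$. Since $f\notin\fp$, the module $E/zE$ has no $f$-torsion. In other words, $E/zE\to\widetilde\scB/z\widetilde\scB$ is injective.

Let $u\in T_k\scL^\perp$. Inverting $z$ turns $E$ into $\Ext^n_\scA(\scL,\scA)[z^{\pm1}]$, compatibly with localization at $f$. So $uz^l=\lambda_\scL(e)$ for some $l\geq k$ and some $e\in E$. If $l>k$, then $uz^l\in z\widetilde\scB$. By the injectivity just proved, $e=ze'$ for some $e'\in E$, and $\lambda_\scL(e')=uz^{l-1}$. Repeating this, we reach $l=k$.
\end{proof}

\subsection{A complex of logarithmic forms}
Recall from \cite{KSai80} that
\[
\Omega^p(\log D)=\{\omega\in f^{-1}\Omega^p\mid df\wedge\omega\in\Omega^{p+1}\}.
\]
We have $\Omega^0(\log D)=\scO$, $\Omega^n(\log D)=f^{-1}\Omega^n$, and $f\Omega^p(\log D)\subseteq\Omega^p\subseteq\Omega^p(\log D)$. For each integer $e$, the graded module $f^e\Omega^\bullet(\log D)$ is stable under the three operations
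\begin{equation}\label{eqn-ops}
dx_i\wedge-,\qquad \frac{df}{f}\wedge-,\qquad d .
\end{equation}
The module $\Omega^p(\log D)$ is isomorphic to the kernel of the map $\Omega^p\oplus\Omega^{p+1}\to\Omega^{p+1}$, $(\omega,\eta)\mapsto df\wedge\omega-f\eta$. So its projective dimension is at most $\max(n-2,0)$. Hence the set
\[
\Sigma=\{p\geq1\mid\Ext^p_\scO(\Omega^p(\log D),\scO)\neq0\},
\]
which has $\nu_f$ elements, lies in $\{1,\dots,n-2\}$.

We replace the logarithmic forms by free modules in the degrees belonging to $\Sigma$. Each replacement costs one power of $f$. Put $m_p=1+\#\{q\in\Sigma\mid q>p\}$ and
\[
\Lambda^p=\begin{cases}f^{m_p}\Omega^p&\text{if }p\in\Sigma,\\ f^{m_p}\Omega^p(\log D)&\text{if }p\notin\Sigma.\end{cases}
\]

\begin{lem}\label{lem-Lambda}
We have $\Lambda^0=f^{\nu_f+1}\scO$, $\Lambda^n=\Omega^n$, and $\Ext^p_\scO(\Lambda^p,\scO)=0$ for all $p\geq1$. The operations \eqref{eqn-ops} send $\Lambda^p$ into $\Lambda^{p+1}$.
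\end{lem}

\begin{proof}
The first sentence is immediate from the definition. Since $\Lambda^p\subseteq f^{m_p}\Omega^p(\log D)$, the operations send $\Lambda^p$ into $f^{m_p}\Omega^{p+1}(\log D)$. If $p+1\notin\Sigma$, this module is $\Lambda^{p+1}$. If $p+1\in\Sigma$, it lies in $f^{m_p-1}\Omega^{p+1}=\Lambda^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Put $C^p=\scR\otimes_\scO\Lambda^p$. By flatness $C^p\subseteq K^p$. By \eqref{eqn-diff} and Lemma \ref{lem-Lambda}, $C^\bullet$ is a subcomplex of $K^\bullet$, and $C^\bullet_f=K^\bullet$. Since $\Lambda^n=\Omega^n$, the augmentation of $K^\bullet$ restricts to a map of complexes $C^\bullet\to\widetilde\scN[-n]$. We also have the projection $C^\bullet\to C^0$. Writing $H=H^0\RHom_\scR(C^\bullet,\scR)$, we get maps
\[
\Ext^n_\scR(\widetilde\scN,\scR)\xrightarrow{\ \epsilon\ }H\xleftarrow{\ \pi\ }\Hom_\scR(C^0,\scR).
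\]

\emph{Claim:} $\pi$ is surjective.

The cokernel of $\pi$ embeds in $H^0\RHom_\scR(C^{\geq1},\scR)$. The complex $C^{\geq1}$ is a successive extension of the complexes $C^p[-p]$ with $p\geq1$. Because $\scR$ is flat over $\scO$ on both sides,
\[
H^0\RHom_\scR(C^p[-p],\scR)=\Ext^p_\scR(C^p,\scR)=\Ext^p_\scO(\Lambda^p,\scO)\otimes_\scO\scR=0 .
\]
The long exact sequences now prove the claim.

Localization gives a map $\mu:H\to H^0\RHom_{\scR_f}(K^\bullet,\scR_f)\simeq\widetilde\scB$, where the isomorphism is \eqref{eqn-selfdual}. By construction $\mu\epsilon=\lambda_\scN$. Let $\varphi\in\Hom_\scR(C^0,\scR)$ and put $Q=\varphi(1\otimes f^{\nu_f+1})\in\scR$. The extension of $\varphi$ to $K^0$ sends $1\otimes1$ to $f^{-\nu_f-1}Q$. Thus
\[
\mu\pi(\varphi)=\tau(Q)\cdot f^{s-\nu_f-1}.
\]
By the claim, the image of $\mu$ is $\scR\cdot f^{s-\nu_f-1}$, so this module contains the image of $\lambda_\scN$. Taking degree $k$ parts and using Propositions \ref{prop-dualV} and \ref{prop-dualT}, we obtain
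\[
T_kV^\alpha\subseteq T_k\scN^\perp\subseteq F_k^\sharp\scA\cdot f^{s-\nu_f-1}.\qedhere
\]
\end{proof}

\section{Main results}

\subsection{A criterion for the formula}

\begin{thm}\label{thm-criterion}
For $\alpha\in\bQ_{>0}$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item formula \eqref{eqn-formula} holds;
\item $T_kV^\alpha\subseteq F_k^\sharp\scA\cdot f^s$ for all $k$;
\item $\alpha>\gamma_f-1$ and $\gr^\sharp(\Gamma_\alpha)\cap\fp=\gr^\sharp(\ann_\scA f^s)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop-Gamma}, we always have $(\Gamma_\alpha\cap F_k^\sharp\scA)\cdot f^s\subseteq T_kV^\alpha$, and ii) is equivalent to
\begin{equation}\label{eqn-TV}
T_kV^\alpha=(\Gamma_\alpha\cap F_k^\sharp\scA)\cdot f^s\qquad\text{for all }k.
\end{equation}

$ii)\Rightarrow i)$: Apply $\spe_\alpha$ to \eqref{eqn-TV} and use Theorem \ref{thm-MP}.

$i)\Rightarrow ii)$: We use induction on $k$, starting from $T_{-1}V^\alpha=0$. Let $u\in T_kV^\alpha$. By i), there is $P\in\Gamma_\alpha\cap F_k^\sharp\scA$ with $\spe_\alpha(u-P\cdot f^s)=0$. By \eqref{eqn-ses} and the inductive hypothesis,
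\[
u-P\cdot f^s\in(s+\alpha)T_{k-1}V^\alpha\subseteq F_k^\sharp\scA\cdot f^s .
\]

$ii)\Rightarrow iii)$: We have $V^\alpha\subseteq\scN$, so Lemma \ref{lem-VinN} gives the inequality. The inclusion $\supseteq$ of symbol ideals always holds, by \eqref{eqn-symbol}. Conversely, let $P\in\Gamma_\alpha$ have total order $k$ and symbol in $\fp$. Then $P\cdot f^s\in T_{k-1}V^\alpha$, so $P\cdot f^s=Q\cdot f^s$ with $Q\in F_{k-1}^\sharp\scA$. The operator $P-Q$ kills $f^s$ and has the same symbol as $P$.

$iii)\Rightarrow ii)$: Let $0\neq u\in T_kV^\alpha$. By Lemma \ref{lem-VinN} we can write $u=P\cdot f^s$, and we choose $P$ of least total order. Then $P\in\Gamma_\alpha$. If its order exceeded $k$, its symbol would lie in $\fp$ by \eqref{eqn-symbol}. By iii) we could then lower the order by subtracting an element of $\ann_\scA f^s$, a contradiction.
\end{proof}

\subsection{Hodge versus order}

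\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $I$ be the set of $\alpha\in\bQ_{>0}$ satisfying Theorem \ref{thm-criterion}.ii). Applying $t^{\nu_f+1}$ to Theorem \ref{thm-key} shows that $I$ contains every $\alpha>\nu_f+1-c_f$. Put $\vartheta_f=\inf I$. Since $V^\bullet$ is decreasing and left continuous, $I=\{\alpha\in\bQ\mid\alpha>\vartheta_f\}$. The number $\vartheta_f$ is either $0$ or a jump of $V^\bullet$, so it is rational. Theorem \ref{thm-criterion}.iii) gives $\vartheta_f\geq\gamma_f-1$.

The ideal $\gr^\sharp(\ann_\scA f^s)$ lies in $\fp$ and contains the $f\xi_i-sf_i$. So the two ideals agree after inverting $f$. If $f$ is parametrically prime, both are primes not containing $f$, and they are equal. The second condition of Theorem \ref{thm-criterion}.iii) then holds for every $\alpha$, so $\vartheta_f=\gamma_f-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
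For a free divisor, $\Omega^p(\log D)=\bigwedge^p\Omega^1(\log D)$ is free for all $p$ \cite{KSai80}. So $\nu_f=0$ and $\vartheta_f\leq1-c_f<1$ at every point of $D$. The containment of sheaves can be checked on stalks, where it follows from \eqref{eqn-formula} with $\alpha=1$.
\end{proof}

For a free divisor the lower bound in Theorem \ref{thm-main} then gives $\gamma_f<2$. So hypothesis c) holds automatically, and $\Gamma_1$ is the ideal $\Gamma_f$ of \cite{BD} up to the shift of $s$.

\begin{eg}\label{eg-sharp}
Let $f=x_1^d+\dots+x_n^d$ with $d\geq n\geq2$. It is classical that $c_f=n/d$ and $\gamma_f=n-n/d$. Theorem \ref{thm-main} reads
\[
n-1-\tfrac nd\leq\vartheta_f\leq\nu_f+1-\tfrac nd\leq n-1-\tfrac nd .
\]
So $\nu_f=n-2$, and both bounds are equalities.
\end{eg}

\begin{rem}
An upper bound depending on the dimension can also be read off from known results. Suppose that $\alpha\in(0,1]$ and that $F^H_\bullet\scM_\alpha$ is generated at level $l\geq 0$. Induction with \eqref{eqn-ses} gives $T_kV^\alpha=F^\sharp_{k-l}\scA\cdot T_lV^\alpha$ for $k\geq l$. Since $V^\alpha$ lies in the graph direct image $\bigoplus_i\scO e_i$ of $\scO$, we have $T_kV^\alpha\subseteq F_k^\sharp\scA\cdot f^{s-l}$ for $k\leq l$, and then for all $k$. Thus $\alpha+l>\vartheta_f$.

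For a polynomial $f$ that is singular at $\fx$, with minimal exponent $\widetilde\alpha_f$, Theorem E of \cite{MPlocal} allows $l=n-\lceil\widetilde\alpha_f+\alpha\rceil$. This gives $\vartheta_f\leq n-1-\widetilde\alpha_f$. The bound of Theorem \ref{thm-main} is of a different kind, since it stays below $1$ for free divisors of any dimension.
\end{rem}

\subsection{The weight filtration}
Following \cite{Dakin}, for $l\geq0$ and $0<\varepsilon\ll1$ put
\[
W_l\Gamma_\alpha=\{P\in\Gamma_\alpha\mid(s+\alpha)^lP\in\Gamma_{\alpha+\varepsilon}\}.
\]
The following extends Theorem 1.16 of \cite{Dakin}. In particular it applies to all free divisors and all $\alpha\geq1$.

\begin{cor}\label{cor-weight}
If $\alpha>\vartheta_f$, then for all $k,l\geq0$,
\[
F_k^HW_{n+l}\scM_\alpha=\phi_{-\alpha}\big(W_l\Gamma_\alpha\cap F_k^\sharp\scD[s]\big)\cdot f^{-\alpha}.
\]
\end{cor}

\begin{proof}
In our notation, Theorem 1.6 of \cite{Dakin} states that for any $f$ the left side is the image under $\spe_\alpha$ of $\{u\in T_kV^\alpha\mid(s+\alpha)^lu\in V^{>\alpha}\}$. By \eqref{eqn-TV} and Proposition \ref{prop-Gamma}, this set is $(W_l\Gamma_\alpha\cap F_k^\sharp\scA)\cdot f^s$.
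\end{proof}

\section{Calculations}

Both parts of Theorem \ref{thm-counter} use polynomials of the form $f=\sum_ay_ag_a(x)$. Their Bernstein-Sato theory is that of the ideal $I=(g_a)\subseteq\bC[x]$, by Musta\c{t}\u{a} \cite{Mus}. All our computations are direct, and we work at the origin.

\subsection{Elements of the Hodge filtration}
For $m\geq1$ consider the ideal
\[
\fa_m=\{g\in\bC[x]\mid ge_m\in V^1\}.
\]
By Theorem \ref{thm-MP}, $g\in\fa_m$ implies $gf^{-m-1}\in F_m^H\scO(*f)$.

\begin{lem}\label{lem-member}\hfill
\begin{enumerate}[label=\roman*)]
\item $I^{m+1}\subseteq\fa_m$.
\item Suppose that $f$ and $g\in\bC[x]$ are homogeneous of degrees $d$ and $e$ in some of the variables, say $x_1,\dots,x_r$, and that $e+r\geq d(m+1)$. If $(x_1,\dots,x_r)^Ng\subseteq\fa_m$ for some $N$, then $g\in\fa_m$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f^{s+1}\in V^1$ by \eqref{eqn-NinV}, and
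\[
\partial_{y_{a_0}}\cdots\partial_{y_{a_m}}f^{s+1}=(s+1)g_{a_0}\cdots g_{a_m}e_m .
\]
So i) follows from Lemma \ref{lem-roots}.iii). For ii), induction reduces us to $N=1$. Then $V^1$ contains
\[
\sum_{j=1}^r\partial_{x_j}(x_jge_m)=\big(r+e+d(s-m)\big)ge_m .
\]
The root of the linear factor is $\leq-1$, and Lemma \ref{lem-roots}.iii) applies again.
\end{proof}

\subsection{A locally quasi-homogeneous quintic}
Write $f=hq$ with
\[
h=u_1v_2,\qquad q=y_1u_1v_1+y_2(u_1v_2+u_2v_1)+y_3u_2v_2 .
\]
In $\bC[u,v]$ put $\fu=(u_1,u_2)$, $\fv=(v_1,v_2)$ and $\fb=(u_1v_1,\ u_1v_2+u_2v_1,\ u_2v_2)$, so that $I=h\fb$. The ideal $\fb$ is given by the classical three equations for two skew lines in $\mathbb{P}^3$. The example rests on the elementary facts that $\fu^2\fv\subseteq\fb$ while $h\notin\fb$.

\begin{proof}[Proof of Theorem \ref{thm-counter}.i)]
\emph{Step 1: the containment fails.} By Lemma \ref{lem-member}.i), $h^2\fu^4\fv^2\subseteq I^2\subseteq\fa_1$. Both $f$ and $h^2$ have degree $2$ in $u$ and degree $2$ in $v$. Lemma \ref{lem-member}.ii), applied first to $u$ and then to $v$, gives $h^2\in\fa_1$. So $h^2f^{-2}\in F_1^H\scO(*f)$.

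On the other hand $F_1^{\ord}\scO(*f)=Jf^{-2}$, where $J$ is generated by $f$ and its partial derivatives. Setting $y=0$ sends $J$ to the ideal generated by $h\fb$. Since $h$ is not in the span of the three quadrics generating $\fb$, we have $h^2\notin J$.

\emph{Step 2: the roots.} Let $\fc$ be the ideal of those $g\in\bC[u,v]$ such that $p(s)gf^s=P\cdot f^{s+1}$ for some $p$ with roots in $\{-1,-\frac32\}$ and some operator $P$ with polynomial coefficients. It suffices to show that $1\in\fc$.

If $g$ is homogeneous of degree $e$ in $u$, then $\sum_i\partial_{u_i}(u_igf^s)=(2s+2+e)gf^s$. Hence
\begin{equation}\label{eqn-euler}
e\leq1\text{ and }\fu g\subseteq\fc\ \Longrightarrow\ g\in\fc ,
\end{equation}
and the same holds with $v$ in place of $u$. The vector fields
\[
\eta=u_2\partial_{u_1}+v_2\partial_{v_1}-y_1\partial_{y_2}-2y_2\partial_{y_3},\qquad
\eta'=u_1\partial_{u_2}+v_1\partial_{v_2}-y_3\partial_{y_2}-2y_2\partial_{y_1}
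\]
kill $q$. Therefore $\eta f=(u_2/u_1)f$ and $\eta'f=(v_1/v_2)f$, and
\begin{align}
\eta(hu_1v_1f^s)&=h\big((s+1)u_2v_1+(u_1v_2+u_2v_1)\big)f^s,\label{eqn-a}\\
\eta(hf^s)&=(s+1)u_2v_2f^s,\label{eqn-b}\\
\eta'(v_2f^s)&=(s+1)v_1f^s.\label{eqn-c}
\end{align}
Applying the $\partial_{y_i}$ to $f^{s+1}$ shows that $h\fb\subseteq\fc$. By \eqref{eqn-a}, $hu_2v_1\in\fc$, so $h\fu\fv\subseteq\fc$. Two applications of \eqref{eqn-euler} give $h\in\fc$. Then \eqref{eqn-b} gives $\fu v_2\subseteq\fc$, so $v_2\in\fc$. Finally \eqref{eqn-c} gives $\fv\subseteq\fc$, so $1\in\fc$.

\emph{Step 3: local homogeneity.} At each point of $D$ we must find coordinates in which a unit multiple of $f$ is weighted homogeneous with positive weights. At the origin $f$ is homogeneous. The involution $(u_1,u_2,y_1)\leftrightarrow(v_2,v_1,y_3)$ preserves $f$, so three cases remain.

Suppose $u\neq0$ at the point. Put $w_1=y_1u_1+y_2u_2$ and $w_2=y_2u_1+y_3u_2$. The functions $u_i,v_i,w_i$ have independent differentials, and $f=u_1v_2(v_1w_1+v_2w_2)$. If one of $v_1,v_2,w_1$ is nonzero at the point, then $du_1,dv_2,dq$ are independent and $D$ has normal crossings. Otherwise, $u_1$ either vanishes or is a unit that we discard. If $w_2$ vanishes, the expression is homogeneous. If not, dividing $f$ and $w_1$ by $w_2$ turns the last factor into $v_1w_1+v_2$, and we give $v_2$ weight $2$.

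Suppose $u=v=0$ and $y_2\neq0$. Put $u'=u_2+y_1u_1/y_2$, $v'=v_1+y_3v_2/y_2$ and $\Delta=1-y_1y_3/y_2^2$. Then
\[
f/y_2=u_1v_2(u'v'+\Delta u_1v_2).
\]
If $\Delta$ vanishes at the point, it is a further coordinate, and we give $u'$ weight $2$ and the other coordinates weight $1$. If not, dividing $f$ and $u'$ by $\Delta$ gives a homogeneous equation.

Suppose $u=v=0$, $y_2=0$ and $y_1\neq0$. Put $w=y_2/y_1$, $v'=v_1+wv_2$ and $\Delta=y_3/y_1-w^2$. Then
\[
f/y_1=u_1v_2(u_1v'+wu_2v'+\Delta u_2v_2).
\]
If $\Delta$ vanishes at the point, it is a further coordinate, and we give $u_1$ weight $2$ and the other coordinates weight $1$. If not, we absorb $\Delta$ into $v_2$ and give $v_2$ weight $2$ as well.
\end{proof}

\subsection{The roots do not bound the threshold}
Fix $m,\ell\geq1$. Let $r=m+2$ and $d\geq(2r+1)\ell$. With $\mathbf e_1,\dots,\mathbf e_r$ the standard basis of $\bZ^r$, put
\[
A=\{d\mathbf e_j\mid1\leq j\leq r\}\cup\{(d-1)\mathbf e_1+\mathbf e_j\mid2\leq j\leq r\},\qquad f=\sum_{a\in A}y_ax^a .
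\]
We also regard $A$ as a matrix with these columns, and we write $|\cdot|$ for the sum of the entries of a vector. The columns generate the group $\{b\in\bZ^r\mid d\text{ divides }|b|\}$.

The polynomial $f$ is homogeneous in $3r-1=3m+5$ variables. Its critical points lie in $\{x=0\}$, so it is reduced. The field $\frac1d\sum x_j\partial_{x_j}$ fixes $f$ and vanishes along $\{x=0\}$, so $f$ is strongly Euler homogeneous.

\begin{proof}[Proof of Theorem \ref{thm-counter}.ii)]
\emph{Step 1: the roots.} We use the polynomials that Budur, Musta\c{t}\u{a} and Saito \cite{BMS} attach to a monomial ideal. Let $\theta_a=y_a\partial_{y_a}$ and $L_j(\theta)=\sum_aa_j\theta_a$. Then $x_j\partial_{x_j}f^s=L_j(\theta)f^s$ and $|\theta|f^s=sf^s$. Consider the ideal
\[
\fc=\{g\in\bC[\theta]\mid(s+1)g(\theta)f^s=P\cdot f^{s+1}\text{ for some $P$ with polynomial coefficients}\}.
\]
Let $c\in\bZ^A$ be such that $b=Ac$ lies in $\bN^r$ and $|b|=d$. Then $|c|=1$. Writing $c=c^+-c^-$ for its positive and negative parts, we have
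\[
\partial_y^{c^+}f^{s+1}=(s+1)x^b\partial_y^{c^-}f^s .
\]
Applying $y^{c^-}\partial_x^b$ shows that $\fc$ contains
\[
g_c=\prod_{a\in A}\prod_{i=0}^{c_a^--1}(\theta_a-i)\cdot\prod_{j=1}^r\prod_{i=1}^{b_j}\big(L_j(\theta)+i\big).
\]

Let $\zeta\in\bC^A$ be a zero of $\fc$. Taking for $c$ the basis vector at $d\mathbf e_j$, we see that $w_j=-1-L_j(\zeta)$ lies in $\bN$ for each $j$. We claim that $|w|<d$.

Let $A'=\{a\mid\zeta_a\notin\bN\}$. Since every $L_j(\zeta)$ is negative, all entries of $\sum_{a\in A'}a$ are positive. So for $N\gg0$ the vector $dN\sum_{a\in A'}a-d\sum_{a\in A}a$ is a non-negative integer combination of the $d\mathbf e_j$. This yields $c'\in\bZ^A$ with $Ac'=0$ and $c'_a>0$ for all $a\notin A'$.

Suppose $|w|\geq d$. Choose $b\in\bN^r$ with $|b|=d$ and $b_j\leq w_j$ for all $j$, and choose $c\in\bZ^A$ with $Ac=b$. After adding a multiple of $c'$, we may assume that $c_a\geq0$ for $a\notin A'$. Then no factor of $g_c$ vanishes at $\zeta$, a contradiction. This proves the claim.

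As $d|\zeta|=-r-|w|$, the Nullstellensatz puts a power of $\prod_{i=0}^{d-1}(d|\theta|+r+i)$ in $\fc$. Hence at every point
\[
Z(b_f)\subseteq\{-1\}\cup\{-(r+i)/d\mid0\leq i<d\}\subseteq(-2,0).
\]

\emph{Step 2: the containment fails.} Now let $b=(d-2\ell,\dots,d-2\ell)$. Then $|b|+r\geq d(r-1)=d(m+1)$, and $I$ contains a power of $(x_1,\dots,x_r)$. By Lemma \ref{lem-member}, $x^bf^{-m-1}\in F_m^H\scO(*f)$.

Suppose that $x^bf^{-m-1}=Q\cdot f^{-m}$ with $Q\in F_\ell\scD$. Grade by $\bZ^r\times\bZ$, with $\deg x_j=(\mathbf e_j,0)$ and $\deg y_a=(-a,1)$. Then $f$ is homogeneous of degree $(0,1)$. Clear denominators and expand the coefficients of $Q$ in power series. Comparing homogeneous components, we find a term $x^\kappa y^p\partial_x^\mu\partial_y^q$ of $Q$ with
\[
|\mu|+|q|\leq\ell,\qquad|q|=|p|+1,\qquad\kappa=b+\mu+A(p-q).
\]
Summing the entries of the last equation gives $|\kappa|\leq r(d-2\ell)+\ell-d$.

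Modulo $d$, every entry of $A$ is $0$ or $\pm1$. So $\kappa_j\equiv b_j+\varepsilon_j\pmod d$ for an integer $\varepsilon_j$ of absolute value at most $|\mu|+|p|+|q|<2\ell$. Since $b_j+\varepsilon_j<d$ and $\kappa_j\geq0$, we get $\kappa_j\geq b_j+\varepsilon_j>d-4\ell$. Therefore
\[
r(d-4\ell)<|\kappa|\leq r(d-2\ell)+\ell-d .
\]
This says that $d<(2r+1)\ell$, contrary to the choice of $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bath} D. Bath, \emph{Bernstein--Sato polynomials of locally quasi-homogeneous divisors in $\bC^3$}, arXiv:2402.08342.

\bibitem{BD} D. Bath and H. Dakin, \emph{The Hodge filtration and parametrically prime divisors}, arXiv:2408.02601.

\bibitem{Blanco} G. Blanco, \emph{An algorithm for Hodge ideals}, Math. Comp. 91 (2022).

\bibitem{BMS} N. Budur, M. Musta\c{t}\u{a} and M. Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006).

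\bibitem{CN} F. J. Calder\'on Moreno and L. Narv\'aez Macarro, \emph{Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres}, Ann. Inst. Fourier 55 (2005).

\bibitem{CNS} A. Casta\~no Dom\'inguez, L. Narv\'aez Macarro and C. Sevenheck, \emph{Hodge ideals of free divisors}, Selecta Math. 28 (2022).

\bibitem{Dakin} H. Dakin, \emph{Weight filtration and generating level}, arXiv:2503.14216.

\bibitem{DY25} D. Davis and R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.

\bibitem{DY26} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{Kas} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

\bibitem{Kol} J. Koll\'ar, \emph{Singularities of pairs}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, 1997.

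\bibitem{LP} A. C. L\H{o}rincz and M. Perlman, \emph{Calculating Hodge and weight filtrations on localizations}, arXiv:2609.36180.

\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{MP20} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals for $\bQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020).

\bibitem{MPlocal} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge filtration, minimal exponent, and local vanishing}, Invent. Math. 220 (2020).

\bibitem{Nar} L. Narv\'aez Macarro, \emph{A duality approach to the symmetry of Bernstein--Sato polynomials of free divisors}, Adv. Math. 281 (2015).

\bibitem{KSai80} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\bibitem{MSai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

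\end{thebibliography}

\end{document}
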